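\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\kb}{\overline K}
\newcommand{\vb}{\bar v}
\newcommand{\g}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\bul}{B^{\bullet}}
\newcommand{\qc}{\operatorname{qc}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sii}{\ \Longleftrightarrow\ }

\title[Valuations, balls and Euclidean division]{Geometric parametrization of valuations via Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nart and Novacoski that parametrizes the extensions of a valuation to a rational function field by orbits of ultrametric balls. It needs neither the theory of key polynomials nor the rigidity of valuative trees under henselization.
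\end{abstract}

\maketitle

\section*{Introduction}

Fix an arbitrary valued field $(K,v)$, an algebraic closure $\kb$ of $K$, and an extension $\vb$ of $v$ to $\kb$. Write $\g=\vb(\kb^*)$, and let
\[
G=\{\sigma\in\aut(\kb/K)\mid \vb\circ\sigma=\vb\}
\]
be the decomposition group. The valuations on $K(x)$ that induce on $K$ a valuation equivalent to $v$, taken up to equivalence, form a poset $\V$.

For algebraically closed $K$, these valuations can be described by ultrametric balls and nests of balls \cite{APZ0,APZ2,Kuhl,Vaq3}. For general $K$, Bengu\c{s}-Lasnier conjectured that the residue-transcendental ones correspond to \textbf{diskoids}, and he proved this for fields that are henselian or of rank one \cite{BL}. Nart and Novacoski settled the conjecture and extended it to all of $\V$. They constructed a poset $\B$ of balls and nests of balls in $\kb$, and showed in \cite[Theorem 3.1]{NN} that a natural mapping
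\[
\B/G\longrightarrow\V
\]
is an isomorphism of posets. Their proof descends from $\kb$ to the henselization $K^h$, and then applies the rigidity theorem \cite[Theorem B]{Rig}. The proof of that theorem uses minimal pairs, abstract key polynomials, and the Mac Lane--Vaqui\'e theorem on chains of augmentations.

In this paper we descend directly from $\kb$ to $K$. Bijectivity comes from the conjugation theorem for $\kb(x)/K(x)$. The real task is to lift an inequality $\mu<\nu$ from $K[x]$ to $\kb[x]$. For this, we pick any monic $f$ with $\mu(f)<\nu(f)$. An explicit formula gives a monomial valuation that lies below a given extension of $\nu$ and takes the value $\mu(f)$ at $f$. Euclidean division then shows that it agrees with $\mu$ on all of $K[x]$. Only textbook facts on extensions of valuations are quoted.

The closest earlier argument is that of Nart, Novacoski and Peruginelli, who prove this lifting property in \cite[Lemma 3.6]{NNP}. They too write down a monomial candidate and then identify its restriction with $\mu$. Their identification uses the tree structure of the space of valuations and the strict monotonicity of an invariant defined by Hasse--Schmidt derivatives. It relies on results about key polynomials and units in graded algebras, and it needs a separate limit argument when $\nu$ is valuation-algebraic. We keep their plan but replace the invariant by the value at one polynomial, which removes these prerequisites and the case distinction.

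Section \ref{secBack} fixes the definitions and recalls the conjugation theorem. Section \ref{secKb} reproves the known description of the valuations on $\kb(x)$. Section \ref{secDescent} contains the descent and the main result (Theorem \ref{main}), from which we recover the rigidity statement used for it in \cite{NN}. Section \ref{secDisk}, which is not needed for the main result, translates it into the language of diskoids.

\section{Background on extensions of valuations}\label{secBack}

\subsection{Quasi-cuts and the poset $\V$}\label{subsecV}
A \textbf{quasi-cut} is a pair $\delta=(\delta^L,\delta^R)$ of subsets covering $\g$, with $\delta^L\le\delta^R$ elementwise. Quasi-cuts are totally ordered: $\delta\le\epsilon$ means $\delta^L\subseteq\epsilon^L$ and $\delta^R\supseteq\epsilon^R$. An element $t$ of an ordered abelian group containing $\g$ determines the quasi-cut
\[
\qc(t)=(\g_{\le t},\g_{\ge t}),
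\]
which is a nondecreasing function of $t$. We identify $\gamma\in\g$ with $\qc(\gamma)$. The remaining quasi-cuts are the \textbf{cuts}.

Fix a divisible ordered abelian group $\La\supseteq\g$ in which all quasi-cuts are realized; any sufficiently saturated one will do. For each quasi-cut $\delta$, choose $x_\delta\in\La$ with $\qc(x_\delta)=\delta$. Then $x_\gamma=\gamma$ for $\gamma\in\g$, and $\delta\le\epsilon$ if and only if $x_\delta\le x_\epsilon$.

Let $\T$ be the set of $\La$-valued extensions of $v$ to $K(x)$, and $\Tb$ the set of $\La$-valued extensions of $\vb$ to $\kb(x)$. For valuations with values in a common group, $\mu\le\nu$ means that $\mu(f)\le\nu(f)$ for all polynomials $f$. Equivalence of valuations is denoted by $\sim$.

As in \cite[Section 1.2]{NN}, the ordering of $\V$ is the one induced by $\T$: one class is below another if they have representatives $\mu\le\nu$ in $\T$. We check in Section \ref{subsecCompl} that it agrees with the description given there without reference to $\La$.

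\subsection{Conjugation}
We use the following classical facts \cite[Sections 3.1 and 3.2, especially Theorem 3.2.15]{EP}. Let $M/L$ be a normal algebraic extension, and $\mu$ a valuation on $L$ with values in a divisible ordered group $\Delta$.
\begin{itemize}
\item The valuation $\mu$ extends to $M$. The value group of any extension is torsion over that of $\mu$, and its residue field is algebraic over that of $\mu$. In particular, each extension is equivalent to a unique $\Delta$-valued extension.
\item If $\om,\om'$ are valuations on $M$ with equivalent restrictions to $L$, then $\om'\sim\om\circ\sigma$ for some $\sigma\in\aut(M/L)$.
\end{itemize}
The extension $\kb(x)/K(x)$ is normal, and its group is $\aut(\kb/K)$, acting on coefficients. The next lemma is a standard consequence; compare the proof of \cite[Theorem 1.2]{Dutta}.

\begin{lemma}\label{conj}\leavevmode
\begin{enumerate}
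\item[(a)] Let $\mu$ be an extension of $v$ to $K(x)$ with values in a divisible group $\Delta\supseteq\g$. Then $\mu$ and $\vb$ have a common $\Delta$-valued extension to $\kb(x)$.
\item[(b)] If $\om,\om'\in\Tb$ have equivalent restrictions to $K(x)$, then $\om'\sim\om\circ\sigma$ for some $\sigma\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a $\Delta$-valued extension $\om$ of $\mu$. Both $\om|_{\kb}$ and $\vb$ are $\Delta$-valued extensions of $v$, so $\om\circ\sigma$ extends $\vb$ for some $\sigma\in\aut(\kb/K)$. It still extends $\mu$.

(b) We have $\om'\sim\om\circ\sigma$ for some $\sigma\in\aut(\kb/K)$. Restricting to $\kb$ gives $\vb\sim\vb\circ\sigma$. Both are $\g$-valued extensions of $v$, so they are equal.
\end{proof}

Every class in $\V$ contains a valuation as in (a), with $\Delta$ the divisible hull of its value group.

\section{Balls and valuations on $\kb(x)$}\label{secKb}

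Since polynomials over $\kb$ split, equalities and inequalities between extensions of $\vb$ can be tested on the polynomials $x-c$, for $c\in\kb$.

\subsection{Monomial valuations}
For $a\in\kb$ and $t$ in an ordered abelian group containing $\g$, the formula
\[
\om_{a,t}\Big(\sum\nolimits_n c_n(x-a)^n\Big)=\min_n\{\vb(c_n)+nt\}
\]
defines a valuation on $\kb(x)$ \cite[Theorem 2.2.1]{EP}. Let $\om$ be an extension of $\vb$ with values in the same group. If $t\le\om(x-a)$, the ultrametric inequality applied to $x-c=(x-a)+(a-c)$ gives
\begin{equation}\label{trunc}
\om_{a,t}(x-c)=\min\{t,\vb(a-c)\}=\min\{t,\om(x-c)\}\quad\text{for all }c\in\kb.
\end{equation}
In particular,
\begin{equation}\label{below}
\om_{a,t}\le\om\sii t\le\om(x-a).
\end{equation}
We also have
\begin{equation}\label{normal}
\om_{a,t}\sim\om_{a,x_\delta}\quad\text{for }\delta=\qc(t).
\end{equation}
Indeed, if $t\in\g$, then $t=x_\delta$. Otherwise, for $\gamma\in\g$ and $n\ne0$, the element $\gamma+nt$ is nonzero and its sign is decided by comparing $t$ with $-\gamma/n\in\g$. Hence $\gamma+nt\mapsto\gamma+nx_\delta$ is an isomorphism of ordered groups $\g+\Z t\to\g+\Z x_\delta$.

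\subsection{The poset $\B$}\label{subsecB}
We recall the definitions of \cite[Section 2]{NN}. For $a\in\kb$ and a quasi-cut $\delta$, the \textbf{ball} and the \textbf{pointed ball} of center $a$ and radius $\delta$ are
\[
B(a,\delta)=\{c\in\kb\mid\vb(c-a)\ge x_\delta\},\qquad \bul(a,\delta)=(B(a,\delta),\delta).
\]
One writes $\bul(a,\delta)\le\bul(b,\epsilon)$ if $B(a,\delta)\supseteq B(b,\epsilon)$ and $\delta\le\epsilon$. Thus,
\begin{equation}\label{orderB}
\bul(a,\delta)\le\bul(b,\epsilon)\sii x_\delta\le\min\{x_\epsilon,\vb(a-b)\}=\om_{b,x_\epsilon}(x-a).
\end{equation}
If $\epsilon\in\g$, the inclusion alone implies $\delta\le\epsilon$, because $B(b,\epsilon)$ contains two points whose difference has value $\epsilon$. So we may identify pointed balls of radius in $\g$ with their underlying sets. We call them \textbf{closed balls}.

By a \textbf{nest} we mean a family of closed balls that is totally ordered and has empty intersection. The poset $\B$ consists of all pointed balls and all nests, with mutually cofinal nests identified. Nests are maximal elements, and a pointed ball lies below a nest if it lies below one of its members.

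An element $C\in\B$ is determined by the set of pointed balls below it. Indeed, either $C$ is the largest element of this set, or the set has no largest element and the nest $C$ is cofinal in it.

\subsection{The valuation attached to an element of $\B$}
For $B=\bul(a,\delta)$, put $\om_B=\om_{a,x_\delta}$. By \eqref{below} and \eqref{orderB}, this valuation is independent of the center and increases with $B$.

Let $C=(B_i)$ be a nest, with $B_i=B(a_i,\gamma_i)$. Each $c\in\kb$ lies outside some $B_i$. For such an $i$, every extension $\om\ge\om_{B_i}$ of $\vb$ satisfies
\begin{equation}\label{stable}
\om(x-a_i)\ge\gamma_i>\vb(a_i-c),\quad\text{and hence}\quad\om(x-c)=\vb(a_i-c).
\end{equation}
Therefore $\om_{B_i}(f)$ is eventually constant for each polynomial $f$, and $\om_C(f)=\max_i\om_{B_i}(f)$ defines a valuation $\om_C\in\Tb$. By \eqref{stable}, it is the only extension of $\vb$ above all the $\om_{B_i}$. Mutually cofinal nests give the same valuation.

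\begin{proposition}\label{closed}\leavevmode
\begin{enumerate}
\item[(a)] If $B\le C$ in $\B$, then $\om_B\le\om_C$.
\item[(b)] If $\om$ extends $\vb$ and $\om\sim\om_C$, then
\[
\bul(a,\delta)\le C\sii\delta\le\qc(\om(x-a)).
\]
\item[(c)] Every extension $\om$ of $\vb$ to $\kb(x)$ is equivalent to $\om_C$ for exactly one $C\in\B$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\bul(a,\delta)\le C$ if and only if $x_\delta\le\om_C(x-a)$. This is \eqref{orderB} when $C$ is a pointed ball, and it follows for nests by taking the maximum. Since nests are maximal, \eqref{below} now gives (a). Moreover, $\om_C(x-a)$ is one of the chosen elements $x_\eta$, and $\eta=\qc(\om(x-a))$ because an equivalence between extensions of $\vb$ fixes $\g$. This gives (b), and with it the uniqueness in (c).

If the values $\om(x-c)$ have a maximum $t=\om(x-a)$, then $\om=\om_{a,t}$ by \eqref{trunc}, and we apply \eqref{normal}. Otherwise, for each $a$ there is some $c$ with $\om(x-c)>\om(x-a)$, so that $\gamma_a:=\om(x-a)=\vb(c-a)$ belongs to $\g$. By \eqref{trunc},
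\[
B(a,\gamma_a)=\{c\in\kb\mid\om(x-c)\ge\gamma_a\}.
\]
These balls therefore form a nest $C$. By \eqref{below}, $\om$ lies above all the $\om_{a,\gamma_a}$, so $\om=\om_C$.
\end{proof}

\section{Descent to $K(x)$}\label{secDescent}

\subsection{Lifting inequalities}
The following lemma can be deduced from \cite[Theorem 2.4 and Corollary 2.5]{MLV}. We prove it directly, dividing by a polynomial of least degree on which the valuations differ. This device goes back to Mac Lane \cite{ML} and Vaqui\'e \cite[Theorem 1.15]{Vaq}.

\begin{lemma}\label{euclid}
Let $\mu,\rho,\nu\in\T$ satisfy $\mu\le\nu$ and $\rho\le\nu$. If $\mu(f)=\rho(f)<\nu(f)$ for some $f\in K[x]$, then $\mu=\rho$.
\end{lemma}

\begin{proof}
Take $\phi\in K[x]$ of least degree on which the three valuations do not all agree. It is not constant. By symmetry we may assume $\mu(\phi)\le\rho(\phi)$, and then $\mu(\phi)<\nu(\phi)$.

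Write a nonzero $g\in K[x]$ as $g=q\phi+r$ with $\deg r<\deg\phi$. The three valuations give $r$ the same value $\alpha\in\La\cup\{\infty\}$. There are two cases.
\begin{enumerate}
\item[(i)] If $\mu(q\phi)<\alpha$, then $\mu(g)=\mu(q\phi)$.
\item[(ii)] If $\mu(q\phi)\ge\alpha$, then $\alpha<\infty$ and $\nu(q\phi)>\alpha$. Hence $\alpha\le\mu(g)\le\nu(g)=\alpha$.
\end{enumerate}
In both cases,
\[
\mu(g)=\min\{\mu(q)+\mu(\phi),\alpha\},\quad\text{while}\quad\rho(g)\ge\min\{\rho(q)+\rho(\phi),\alpha\}.
\]
Induction on $\deg g$ gives $\mu\le\rho$.

Now take $g=f$. Case (ii) is excluded, so $\rho(f)=\mu(f)=\mu(q\phi)<\alpha$. Therefore $\rho(q\phi)=\rho(f-r)=\mu(q\phi)<\infty$. Since $\mu\le\rho$, this forces $\mu(\phi)=\rho(\phi)$. We may thus exchange $\mu$ and $\rho$ in the argument above, and obtain $\rho\le\mu$.
\end{proof}

\begin{proposition}\label{lift}
Let $\mu<\nu$ in $\T$, and let $\om\in\Tb$ extend $\nu$. Then $\mu$ is the restriction of $\om_{a,t}$ for some $a\in\kb$ and some $t\in\La$ with $t<\om(x-a)$.
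\end{proposition}

\begin{proof}
Take any monic $f\in K[x]$ with $\mu(f)<\nu(f)$. Write $f=\prod_{i=1}^n(x-a_i)$ and $s_i=\om(x-a_i)$, with the roots numbered so that $s_1\ge\dots\ge s_n$. Put
\[
a=a_1,\qquad t=\max_{1\le k\le n}\frac{\mu(f)-(s_{k+1}+\dots+s_n)}{k}.
\]
Since $\mu(f)<\nu(f)=s_1+\dots+s_n$, the $k$-th fraction is smaller than $(s_1+\dots+s_k)/k\le s_1$. Thus $t<\om(x-a)$, and $\om_{a,t}\le\om$ by \eqref{below}. By \eqref{trunc},
\[
\om_{a,t}(f)=\sum_{i=1}^n\min\{t,s_i\}=\min_{0\le k\le n}\{kt+s_{k+1}+\dots+s_n\}.
\]
The term with $k=0$ is $\nu(f)$. By the choice of $t$, the least of the other terms is $\mu(f)$. Hence $\om_{a,t}(f)=\mu(f)$, and Lemma \ref{euclid} applies to the restriction $\rho$ of $\om_{a,t}$.
\end{proof}

\subsection{The parametrization}
The group $G$ acts on the poset $\B$ through $\sigma\bul(a,\delta)=\bul(\sigma(a),\delta)$, and $\om_{\sigma B}=\om_B\circ\sigma^{-1}$ for all $B\in\B$. So the restriction $\mu_B$ of $\om_B$ to $K(x)$ depends only on the orbit $[B]_G$. We write $[B]_G\le[C]_G$ if $\sigma B\le C$ for some $\sigma\in G$. This is a partial ordering: $G$ preserves radii and nests are maximal, so $\sigma B\le B$ forces $\sigma B=B$.

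\begin{theorem}[Nart--Novacoski]\label{main}
Sending $[B]_G$ to the class of $\mu_B$ defines an isomorphism of posets $\B/G\to\V$.
\end{theorem}

\begin{proof}
The mapping is surjective by Lemma \ref{conj}(a) and Proposition \ref{closed}(c). It is injective by Lemma \ref{conj}(b) and the uniqueness in Proposition \ref{closed}(c). It preserves the ordering by Proposition \ref{closed}(a).

To see that its inverse preserves the ordering, take $\mu<\nu$ in $\T$. Choose an extension $\om\in\Tb$ of $\nu$, and $C\in\B$ with $\om\sim\om_C$. Let $a,t$ be given by Proposition \ref{lift}, and put $B=\bul(a,\qc(t))$. Then $\nu\sim\mu_C$, and $\mu\sim\mu_B$ by \eqref{normal}. Since $t<\om(x-a)$, Proposition \ref{closed}(b) gives $B\le C$.
\end{proof}

The henselization $K^h\subseteq\kb$ determined by $\vb$ satisfies $\aut(\kb/K^h)=G$. It thus has the same $\B$ and the same $G$ as $K$. Applying the theorem to both fields, we recover the trivial-support case of \cite[Theorem B]{Rig}.

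\begin{corollary}
Restriction from $K^h(x)$ to $K(x)$ induces an isomorphism between the posets $\V$ attached to $K^h$ and to $K$.
\end{corollary}

\subsection{Two complements}\label{subsecCompl}
In \cite[Section 1.2]{NN}, the inequality between the classes of two inequivalent extensions $\mu,\nu$ of $v$ is also described by the following condition, which is invariant under equivalence:
\[
\text{for each nonzero $f\in K[x]$, there is $\gamma\in\g$ with }\mu(f)\le\gamma\le\nu(f).
\]
This is the same ordering. Indeed, the condition implies $\mu_B\le\mu_C$ for the representatives $\mu_B,\mu_C\in\T$ of the two classes. Conversely, by Theorem \ref{main}, a strict inequality in $\V$ comes from some $B<C$ in $\B$. There is a closed ball $E$ with $B\le E\le C$. This is clear if $C$ is a nest; otherwise, it holds because two quasi-cuts $\delta<\epsilon$ satisfy $\delta\le\beta\le\epsilon$ for some $\beta\in\g$. We may then take $\gamma=\om_E(f)$.

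The type of $\mu_B$ can also be read off from $B$. It is the type of $\om_B$, because $\kb(x)/K(x)$ is algebraic. If the radius of $B$ is a cut $\delta$, the value group of $\om_B$ is $\g\oplus\Z x_\delta$, so $\mu_B$ is \textbf{value-transcendental}. If $B=B(a,\vb(b))$ with $b\in\kb^*$, the definition of $\om_B$ shows that the residue of $(x-a)/b$ is transcendental, so $\mu_B$ is \textbf{residue-transcendental}. If $B$ is a nest, \eqref{stable} shows that each $x-c$ is a constant times a unit of residue $1$. Then $\om_B$ has the same value group and residue field as $\vb$, so $\mu_B$ is \textbf{valuation-algebraic}.

\section{Orbits of balls as diskoids}\label{secDisk}

For a monic irreducible $F\in K^h[x]$ and a quasi-cut $\epsilon$, consider the \textbf{diskoid}
\[
D(F,\epsilon)=\{c\in\kb\mid\vb(F(c))\ge x_\epsilon\}.
\]
For a ball $B$, write $GB=\bigcup_{\sigma\in G}\sigma B$. This is a finite union, since a center of $B$ has finitely many conjugates. The next lemma is a version of \cite[Lemma 6.9]{BL}.

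\begin{lemma}\label{disk}
Let $a\in\kb$ be a root of $F$. Then $h(t)=\om_{a,t}(F)$ is an increasing bijection of $\La$ with $h(\g)=\g$, and
\[
D(F,\qc(h(t)))=GB(a,\qc(t))\quad\text{for all }t\in\La.
\]
\end{lemma}

\begin{proof}
Write $F=\sum_{k\ge1}c_k(x-a)^k$, and let $k$ run over the indices with $c_k\ne0$. The function $h(t)=\min_k\{\vb(c_k)+kt\}$ is strictly increasing, with inverse $s\mapsto\max_k(s-\vb(c_k))/k$. Both functions preserve $\g$.

Take $c\in\kb$. The two sets are $G$-stable and $G$ is transitive on the roots of $F$. So we may assume $\vb(c-a)\ge\vb(c-b)$ for every root $b$. Then $c$ lies in the right-hand set if and only if $\vb(c-a)\ge t$. Also, $\vb(c-b)=\min\{\vb(c-a),\vb(a-b)\}$ for every root $b$, whence $\vb(F(c))=h(\vb(c-a))$, where $h(\infty)=\infty$. Thus the left-hand set is described by the same condition.
\end{proof}

Hence the diskoids are exactly the sets $GB$, and those with $\epsilon\in\g$ are the ones that come from closed balls. A \textbf{pointed diskoid} is a pair $(GB(a,\delta),\delta)$. We record the radius $\delta$ of the balls, rather than $\epsilon$ as in \cite{NN}, because $\epsilon$ depends on the choice of $F$. For instance, $D(x,1/2)=D(x^2-p,1)$ over $\mathbb Q_p$. The poset $\D$ is now built from pointed diskoids, and from nests of diskoids with radii in $\g$, exactly as $\B$ was built in Section \ref{subsecB}.

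\begin{proposition}
The assignment $B\mapsto GB$, applied memberwise to nests, induces an isomorphism of posets $\B/G\to\D$. Consequently, $\D$ is isomorphic to $\V$.
\end{proposition}

\begin{proof}
Let $B,C$ be pointed balls of radii $\delta,\delta'$. Looking at a center of $C$, we see that $[B]_G\le[C]_G$ if and only if $GB\supseteq GC$ and $\delta\le\delta'$. If $\delta'\in\g$, the inclusion alone implies $\delta\le\delta'$. Indeed, the residue field of $\vb$ is infinite, so $C$ contains infinitely many points whose differences have value $\delta'$, and two of them lie in the same $\sigma B$. It only remains to prove that we get a bijection on nests.

Let $(B_i)$ be a nest. Given $c\in\kb$, some $B_i$ misses all of the finitely many $G$-conjugates of $c$. So $(GB_i)$ has empty intersection and is a nest of diskoids. If $(GB_i)$ and $(GC_j)$ are mutually cofinal, then $\max_i\mu_{B_i}=\max_j\mu_{C_j}$ on $K[x]$, and the two nests of balls lie in the same orbit by Theorem \ref{main}.

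Finally, let $(D_i)$ be a nest of diskoids, and let $X_i$ be the orbit of closed balls whose union is $D_i$. If $D_j\subseteq D_i$, each ball in $X_j$ lies in exactly one ball in $X_i$. The $X_i$ thus form an inverse system of nonempty finite sets. Its limit is nonempty, and any element of it is a nest of balls mapping to $(D_i)$.
\end{proof}

\end{document}
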